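\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Critical gKdV on the half line]{Stable blow--up below the soliton mass for the critical generalized KdV on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the focusing $L^2$--critical generalized KdV equation on the real line, the soliton mass $M_Q$ is the threshold for blow--up. We show that a boundary lowers this threshold. On the left half line with homogeneous boundary conditions there is a smooth, rapidly decaying, exactly self--similar blow--up solution of mass $M_*<M_Q$. The mechanism is stable: on the left half line, and on every bounded interval, all regular data in a suitable $L^2$ ball have mass less than $M_Q$ and blow up in finite time at the boundary. In the other direction, solutions of mass less than $\frac45M_Q$ are global, and they decay on the right half line and on bounded intervals. For decay on bounded intervals the constant $\frac45$ is sharp.
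\end{abstract}

\maketitle

\section{Introduction}

The generalized Korteweg--de Vries equation (gKdV)
\[ u_t+u_{xxx}+(u^{k+1})_x=0, \]
posed for real $u$ on an interval, takes one boundary condition at a finite left endpoint and two at a finite right endpoint. Much of the work on these initial--boundary value problems aims at recovering what is known on the full line. Locally in time this program has been very successful. Colliander and Kenig \cite{CK} brought the methods of \cite{KPV} to the right half line, Bona, Sun and Zhang \cite{BSZ} treated KdV on an interval, and Holmer \cite{H} treated KdV on both half lines and the interval for $s>-\frac34$. Compaan and Tzirakis \cite{CT} reached the whole subcritical range $s>-\frac16$ for $k=3$ on the right half line.

It is natural to ask whether the large data theory also agrees with that of the line. The first power for which singularities can form on the line is the $L^2$--critical one, $k=4$. The mass and the energy are then
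\[ M(u)=\int u^2,\qquad E(u)=\int \tfrac12u_x^2-\tfrac16u^6, \]
and the soliton $Q(x)=3^{1/4}\cosh^{-1/2}(2x)$ has mass $M_Q=\frac{\sqrt3\pi}{2}$. On $\R$, finite energy solutions with $M<M_Q$ are global by Weinstein's inequality \cite{W}. Zhang, Liu and Li \cite{ZLL} recently proved that all $L^2$ solutions with $M<M_Q$ scatter. Blow--up slightly above $M_Q$ was established and described by Merle, Martel and Rapha\"el \cite{Me,MM1,MM2,MMR}. In that regime the profile is $Q$, and the rate is never the self--similar one.

Less is known in the presence of a boundary. On a bounded interval, Rosier and Zhang \cite{RZ} obtained large data global existence and stabilization for $k<4$, while the results of Linares and Pazoto \cite{LP} for $k=4$ concern small data. We show that for $k=4$ the analogy with the line breaks down.

Let $\Omega=(a,b)$ be one of $\R^+$, $\R^-$ or $(-L,0)$. We consider
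\begin{equation}\label{eq:main}
\begin{cases}
u_t+u_{xxx}+(u^5)_x=0, & x\in\Omega,\ t>0,\\
u(t,a)=0 & \text{if } a \text{ is finite},\\
u(t,b)=u_x(t,b)=0 & \text{if } b \text{ is finite},\\
u(0,x)=u_0(x).
\end{cases}
\end{equation}
The mass is nonincreasing for this problem, and on $\R^-$ it is conserved.

\begin{definition}
Let $\cD$ be the space of functions in $H^3(\Omega)$ which satisfy the boundary conditions in \eqref{eq:main}. A solution on $[0,T)$ is a real function in $L^\infty_{\rm loc}([0,T);\cD)\cap W^{1,\infty}_{\rm loc}([0,T);L^2)$ which satisfies \eqref{eq:main}. It blows up if its maximal time of existence $T$ is finite.
\end{definition}

Each real $u_0\in\cD$ has a unique maximal solution, and blow--up forces $\|u_x(t)\|_{L^2}$ to be unbounded (Lemma \ref{local}). We extend functions by zero outside $\Omega$, and write $W_\lambda(x)=\lambda^{-1/2}W(x/\lambda)$. Our main result is as follows.

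\begin{theorem}\label{thm:blowup}
There is a smooth function $W$ on $(-\infty,0]$, positive on $\R^-$ and decaying faster than any exponential, whose mass $M_*$ satisfies
\[ \tfrac45M_Q<M_*<M_Q, \]
and which has the following properties.
\begin{enumerate}
\item[(i)] The function $S(t)=W_{(1-3t)^{1/3}}$ solves \eqref{eq:main} on $\R^-$ and blows up at $t=\frac13$.
\item[(ii)] There is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$. Let $\Omega=(-L,0)$ with $0<L\le\infty$, and suppose that $u_0\in\cD$ satisfies
\begin{equation}\label{eq:ball}
\|u_0-(1+\delta)W_{\lambda_0}\|_{L^2(\R^-)}^2+\frac{\lambda_0^2}{L^2}\le\delta^2M_*
\end{equation}
for some $\lambda_0>0$. Then $M(u_0)\le(1+2\delta)^2M_*<M_Q$, and $u$ blows up at a finite time $T$. Moreover there is $\lambda(t)\approx(T-t)^{1/3}$ such that for $0\le t<T$,
\[ \|u(t)-W_{\lambda(t)}\|_{L^2(\R^-)}\lesssim\sqrt\delta,\qquad \|u_x(t)\|_{L^2}\gtrsim (T-t)^{-1/3}. \]
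\end{enumerate}
\end{theorem}

The second theorem limits how far the threshold can drop.

\begin{theorem}\label{thm:global}
Let $u_0\in\cD$ with $M(u_0)<\frac45M_Q$. On each of the three domains the solution of \eqref{eq:main} is global. On $\R^+$ we have $M(u(t))\to0$ as $t\to\infty$. On $(-L,0)$ with $L<\infty$ we have
\[ M(u(t))\le Ce^{-ct/L^3}M(u_0), \]
where $C,c>0$ depend only on $M(u_0)$. Every bounded interval carries a stationary solution of mass exactly $\frac45M_Q$.
\end{theorem}

\begin{remark}
For any $L$, condition \eqref{eq:ball} describes a ball of positive radius in $L^2(\Omega)$ once $\lambda_0$ is small. No condition is imposed on the energy or on the spatial decay of the data. In fact all of these solutions have positive energy.
\end{remark}

\begin{remark}
The right half line is affected as well. The function $S(-t,-x)$ solves \eqref{eq:main} on $\R^+$ for all $t\ge0$ and has constant mass $M_*$. Thus decay on $\R^+$ also fails strictly below the soliton mass.
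\end{remark}

\begin{remark}
On $\R^-$ and on bounded intervals, the two theorems place the infimum of the masses of blow--up solutions in $[\frac45M_Q,M_*]$. We expect that it equals $M_*$, but we do not prove this. A rough numerical integration, which plays no role in the proofs, gives $M_*\approx0.91M_Q$.
\end{remark}

Weinstein's inequality does not prevent these singularities because the right endpoint supplies energy while it supplies no mass; see \eqref{eq:energy}. Self--similar profiles on the line were studied by Bona and Weissler \cite{BW}, and we claim no novelty for the reduction of the profile equation to a second order equation for $\sqrt W$. The observation here is that a simple zero of $\sqrt W$ meets both boundary conditions at once, and that the resulting mass is less than $M_Q$.

The main difficulty is stability, since $W$ is not explicit and the linearized operator is not self--adjoint. We work with the exponential weights of Kato \cite{K} and Pego and Weinstein \cite{PW}, in which the rescaled linear flow turns out to be compact. In the spirit of Martel \cite{Ma}, we remove the symmetry modes by a transformation and then apply a virial identity. The required sign follows from elementary bounds on $W$. Of the two remaining directions, one is a shift of the blow--up time. The other is neutral, and is controlled by the mass.

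Theorem \ref{thm:global} rests on a version of Kato's smoothing identity whose weight depends on the cumulative mass of the solution. The mass coordinate goes back to Benguria and Loss \cite{BL}. We took the idea of using it in a gKdV virial identity from \cite{ZLL}, where a square is completed in the energy density. Here we complete a square in the mass flux, which produces the constant $\frac45$. The transformation in our spectral argument was also suggested by the modified energy of \cite{ZLL}.

The paper is arranged as follows. Section \ref{notation} fixes notation. Section \ref{solutions} contains the local theory and the construction of $W$. Section \ref{estimates} collects the linear and nonlinear estimates. From these we deduce Theorem \ref{thm:blowup} in Section \ref{blowup} and Theorem \ref{thm:global} in Section \ref{global}. The four propositions of Section \ref{estimates} are proved in Section \ref{proofs}.

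\section{Notation \& Function Spaces}\label{notation}

The $L^2$ norm and pairing are $\|\cdot\|$ and $\lb\cdot,\cdot\rb$. We set
\[ D_\lambda f(x)=\lambda^{1/2}f(\lambda x),\qquad \Lambda f=\tfrac12f+xf'. \]
If $u$ is a solution on $(-L,0)$, then $D_\lambda u(t_0+\lambda^3t)$ is a solution on $(-L/\lambda,0)$. For $\nu>0$ the space $X_\nu$ is defined by the norm
\[ \|f\|_{X_\nu}^2=\int_{-\infty}^0e^{\nu x}|f|^2\,dx. \]
These norms decrease as $\nu$ increases, and
\begin{equation}\label{eq:dilation}
\|D_\lambda f\|_{X_\nu}=\|f\|_{X_{\nu/\lambda}}.
\end{equation}
Applied to the extension by zero, the inequality of \cite{W} reads
\begin{equation}\label{eq:GN}
E(f)\ge\tfrac12\bigl(1-M(f)^2/M_Q^2\bigr)\|f'\|^2,\qquad f\in H^1_0(\Omega).
\end{equation}
We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ when also $B\lesssim A$. The constants in Theorem \ref{thm:blowup} are absolute.

\section{Solution Formulations}\label{solutions}

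A solution of \eqref{eq:main} obeys the local mass law
\begin{equation}\label{eq:flux}
(u^2)_t+j_x=0,\qquad j=j[u]=2uu_{xx}-u_x^2+\tfrac53u^6,
\end{equation}
where $j=0$ at $b$ and $j=-u_x^2\le0$ at $a$. Multiplying the equation by $u_{xx}+u^5$ gives
\begin{equation}\label{eq:energy}
\frac{d}{dt}E(u)=\tfrac12u_{xx}(t,b)^2-\tfrac12u_{xx}(t,a)^2.
\end{equation}
Terms at infinite endpoints are zero, and such identities hold for almost every $t$. If $v_t+v_{xxx}+(Vv)_x=0$ with the same boundary conditions, and $\phi\ge0$, then
\begin{equation}\label{eq:kato}
\frac{d}{dt}\int\phi v^2\le\int-3\phi_xv_x^2+(\phi_t+\phi_{xxx}+\phi_xV-\phi V_x)v^2.
\end{equation}

The operator $-\partial_x^3$ with domain $\cD$ is closed, and both it and its adjoint are dissipative. The term $V\partial_x$ has relative bound zero and is dissipative up to $\frac12\|V_x\|_{L^\infty}$. Kato's theorem \cite[Ch.~5, Theorem 4.8]{P} says that a stable family of generators with a fixed domain, strongly $C^1$ in time, has an evolution system which is strongly continuous on that domain. Hence for $V\in C_tW^{1,\infty}\cap C^1_tL^2$ the problem
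\begin{equation}\label{eq:linV}
v_t+v_{xxx}+Vv_x=0,\qquad v(t_0)\in\cD,
\end{equation}
has a unique solution in $C_t\cD\cap C^1_tL^2$, with bounds uniform on compact time intervals. The same holds with $(Vv)_x$ in place of $Vv_x$ if $V$ is smooth and all its derivatives are bounded.

\begin{lemma}\label{local}
Each real $u_0\in\cD$ has a unique maximal solution. If its existence time $T$ is finite, then $\sup_{t<T}\|u_x(t)\|=\infty$.
\end{lemma}

\begin{proof}
Let $u^0=u_0$, and let $v=u^{n+1}$ solve \eqref{eq:linV} with $V=5(u^n)^4$ and data $u_0$. Assume $\|u^n\|_{H^3}+\|u^n_t\|\le R$ on $[0,T_0]$. For small $T_0$, interpolation gives $\|u^n\|_{L^\infty}\le\|u_0\|_{L^\infty}+1$. The $L^2$ estimate for $v$ and its difference quotients in time, and then the equation, give
\[ \|v\|+\|v_t\|\le e^{C_RT_0}\bigl(C_0+C_RT_0\sup_t\|v\|_{H^3}\bigr),\qquad \|v\|_{H^3}\le C_0(\|v\|+\|v_t\|), \]
where $C_0$ depends only on $\|u_0\|_{H^3}$. So the bound $R$ propagates if $R$ is large and $T_0$ is small. The $L^2$ estimate for $u^{n+1}-u^n$ gives convergence in $C_tL^2$. The limit is a solution, and $T_0$ depends only on $\|u_0\|_{H^3}$.

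Now let $u_1,u_2$ be solutions, and allow constants to depend on a bound for their $H^1$ norms. Apply \eqref{eq:kato} to $v=u_1-u_2$, with $V=\sum_{i=0}^4u_1^iu_2^{4-i}$ and
\[ \phi=1+\Theta*(u_1^2+u_2^2),\qquad \Theta(x)=\int_{-\infty}^x\operatorname{sech}. \]
We have $\phi\approx1$ and $|\phi_{xx}|+|\phi_{xxx}|\lesssim\phi_x\lesssim1$. By \eqref{eq:flux}, $\phi_t\le C$. The Sobolev inequality on unit intervals gives $u_i^4\lesssim\phi_x$. Therefore
\[ \int\phi|V_x|v^2\lesssim\|\phi_x^{1/2}v\|_{L^\infty}\|v\|\lesssim\bigl(\|\phi_x^{1/2}v_x\|+\|v\|\bigr)\|v\|, \]
and so $\|v(t)\|\lesssim e^{Ct}\|v(0)\|$. This proves uniqueness. Applied to time translates of one solution, it shows that an $H^1$ bound on a finite time interval controls $\|u_t\|$, and hence $\|u\|_{H^3}$.
\end{proof}

We turn to the profile. A direct computation gives
\begin{equation}\label{eq:square}
j[p^2]=p^3\bigl(4p''+\tfrac53p^9\bigr),\qquad j[f]'=2f(f''+f^5)'.
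\end{equation}
From now on the profile variable is $y\le0$, a prime on a function of $y$ means $d/dy$, and $r=-y$.

\begin{lemma}\label{profile}
There is a smooth $W$, positive on $\R^-$, with $W(0)=W'(0)=0<W''(0)$, such that
\begin{equation}\label{eq:profile}
(W''+W^5)'+\Lambda W=0.
\end{equation}
All derivatives of $W$ decay faster than any exponential, and $\frac45M_Q<M(W)<M_Q$. The functions
\[ w=\frac{W'}{W},\qquad Y=W^4,\qquad H=\frac1W\int_{-\infty}^yW \]
satisfy
\begin{equation}\label{eq:system}
w^2+\tfrac13Y=r+H,\quad w'=-\tfrac23Y-\tfrac12H,\quad H'=1-wH,\quad Y'=4wY.
\end{equation}
\end{lemma}

\begin{proof}
Minimize $\int_0^\infty(4p_r^2+rp^2)\,dr$ over $p\in H_0^1(0,\infty)$ with $\int p^{10}=1$. The potential $r$ makes the embedding into $L^{10}$ compact, so there is a nonnegative minimizer. A multiple of it solves
\begin{equation}\label{eq:p}
4p_{rr}+\tfrac53p^9=rp,\qquad p(0)=0.
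\end{equation}
By ODE uniqueness, $p>0$ for $r>0$ and $p_r(0)>0$. For each $N$ we have $p_{rr}\ge N^2p$ when $r$ is large, which gives the decay. Put $W(y)=p(-y)^2$. By \eqref{eq:square} we have $j[W]=-yW^2$, that is,
\begin{equation}\label{eq:riccati}
2w'+w^2+\tfrac53Y=r.
\end{equation}
Differentiating $j[W]=-yW^2$ gives \eqref{eq:profile}. Multiplying \eqref{eq:p} by $2p_r$ and integrating gives
\[ 4p_r^2+\tfrac13p^{10}-rp^2=\int_r^\infty p^2. \]
This is the first identity in \eqref{eq:system}. The second follows from it and \eqref{eq:riccati}, and the last two are immediate.

In particular $w$ decreases from $+\infty$ to $-\infty$. So the angle $\theta=\operatorname{arccot}(\sqrt3\,w/W^2)$ runs from $0$ to $\pi$, and by \eqref{eq:system},
\[ \theta'=\sqrt3\,W^2\,\frac{2w^2-w'}{Y+3w^2}=\frac{2}{\sqrt3}\,W^2\Bigl(1+\frac{H}{4(r+H)}\Bigr). \]
Consequently
\[ M_Q=\int_{-\infty}^0W^2\Bigl(1+\frac{H}{4(r+H)}\Bigr)dy. \]
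The last factor lies strictly between $1$ and $\frac54$, which gives the bounds on the mass.
\end{proof}

Equation \eqref{eq:profile} says exactly that $S$ solves \eqref{eq:main}. Since $\|S_x(t)\|=(1-3t)^{-1/3}\|W'\|$, part (i) of Theorem \ref{thm:blowup} follows.

\section{A Priori Estimates}\label{estimates}

\subsection{Linear Estimates}

The linearization of \eqref{eq:main} at $S$ is
\begin{equation}\label{eq:lin}
\ell_t+\ell_{xxx}+(5S^4\ell)_x=0\ \text{ on }\R^-,\qquad \ell(t,0)=\ell_x(t,0)=0.
\end{equation}
By \eqref{eq:kato}, for $0\le t_0\le t\le T_1<\frac13$ and $\nu>0$,
\begin{equation}\label{eq:linkato}
\|\ell(t)\|_{X_\nu}^2+\int_{t_0}^t\|\ell_x\|_{X_\nu}^2\,dt'\le C_{\nu,T_1}\|\ell(t_0)\|_{X_\nu}^2.
\end{equation}
So the flow extends to $X_\nu$ by density. Define
\[ \cT(s)\ell(0)=D_\lambda\ell(t),\qquad \lambda=e^{-s}=(1-3t)^{1/3}. \]
By scaling, $\cT$ is a strongly continuous semigroup on $X_1$, and its orbits solve
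\[ f_s+f'''+(5Yf)'+\Lambda f=0. \]
The pairing $\lb\ell,S\rb$ is constant in time, and $S_t$ solves \eqref{eq:lin}. Thus
\begin{equation}\label{eq:modes}
\lb\cT(s)f,W\rb=\lb f,W\rb,\qquad \cT(s)\Lambda W=e^{3s}\Lambda W,\qquad \lb\Lambda W,W\rb=0.
\end{equation}
The next proposition, proved in Section \ref{spectralProof}, excludes any other neutral or unstable mode.

\begin{proposition}\label{spectral}
Let $\mu,c\in\mathbb C$ with $\Re\mu\ge0$. Suppose that $f\in\bigcap_{\nu>0}X_\nu$ is smooth on $(-\infty,0]$ and
\[ \mu f+f'''+(5Yf)'+\Lambda f=c\Lambda W,\qquad f(0)=f'(0)=0,\qquad \lb f,W\rb=0. \]
Then $f$ is a multiple of $\Lambda W$.
\end{proposition}

\begin{lemma}\label{decay}
There are $K_0,\gamma>0$ such that for $f\in X_1$ and $s\ge1$,
\[ \min_c\|\cT(s)f-c\Lambda W\|_{X_{1/2}}\le K_0|\lb f,W\rb|+K_0e^{-\gamma s}\|f\|_{X_1}. \]
\end{lemma}

\begin{proof}
We first show that $\cT(s)$ is compact on $X_1$ for $s>0$. Take a bounded sequence of data in $X_1$, and put $\nu=e^s>1$. By \eqref{eq:linkato} and the Aubin--Lions lemma, a subsequence of the solutions converges in $L^2((0,t)\times(-R,0))$ for every $R$. It is bounded in $L^\infty_tX_1$, so it converges in $L^2_tX_\nu$. Averaging \eqref{eq:linkato} over $t_0$ gives convergence in $X_\nu$ at time $t$. By \eqref{eq:dilation} this is the claim. Note also that $\cT(s)$ maps $X_1$ boundedly into $X_{e^{-s}}$.

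By \eqref{eq:modes}, $\cT$ induces a compact semigroup on the quotient of $\{f\in X_1:\lb f,W\rb=0\}$ by the span of $\Lambda W$. Suppose that it does not decay exponentially. Then its complexification has an eigenvector: there is $f\perp W$, not a multiple of $\Lambda W$, with
\[ \cT(s)f=e^{\mu s}f+c(s)\Lambda W,\qquad \Re\mu\ge0. \]
It follows that $f\in X_\nu$ for every $\nu>0$. Also $f$ solves the ODE of Proposition \ref{spectral} in distributions, so it is smooth up to $y=0$. The identity $\frac{d}{dt}\lb\ell,\varphi\rb=\lb\ell,\varphi'''+5S^4\varphi'\rb$ holds for all $\varphi\in C_c^\infty((-\infty,0])$ with $\varphi(0)=0$, and it survives the extension by density. It forces $f(0)=f'(0)=0$. This contradicts Proposition \ref{spectral}.

Finally, $\cT(1)W-W\perp W$. Hence $\cT(n)W=W+\sum_{k<n}\cT(k)(\cT(1)W-W)$ is bounded modulo $\Lambda W$. Splitting $f$ into a multiple of $W$ and a function orthogonal to $W$ proves the estimate with $X_1$ on the left, for all $s\ge0$. A further application of $\cT(1)$ gives the $X_{1/2}$ norm.
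\end{proof}

\begin{lemma}\label{adjoint}
Let $\varphi\in C_c^\infty(\R^-)$ and $0\le t_1\le T_1<\frac13$. The problem
\[ \psi_t+\psi_{xxx}+5S^4\psi_x=0,\qquad \psi(t,0)=0,\qquad \psi(t_1)=\varphi \]
has a solution on $[0,t_1]\times\R^-$ with $|\psi|+|\psi_x|+|\psi_{xx}|\le C_{\varphi,T_1}e^x$. For solutions of \eqref{eq:lin}, $\lb\ell,\psi\rb$ is constant.
\end{lemma}

\begin{proof}
Reversing $t$ and $x$ gives a problem of the form \eqref{eq:linV} on $\R^+$. So $\psi$ exists and is bounded in $H^3$. Integration by parts shows that $\lb\ell,\psi\rb$ is constant. By duality with \eqref{eq:linkato}, $\int e^{-\nu x}\psi^2$ is bounded for every $\nu>0$. Interpolation on unit intervals gives the pointwise bound.
\end{proof}

\subsection{Nonlinear Estimates}

The three estimates below are proved in Section \ref{proofs}. The first says that below the soliton mass a singularity requires concentration at the right endpoint.

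\begin{proposition}\label{wall}
Let $b=0$, and let $u$ be a solution on $[0,T)$ with $T<\infty$ and $M(u_0)<M_Q$. If
\[ \limsup_{t\to T}\int_{-R}^0u^2\,dx<\tfrac12 \]
for some $R>0$, then $u$ extends beyond $T$.
\end{proposition}

The second is the monotonicity formula.

\begin{proposition}\label{monotone}
Let $M_0=M(u_0)<\frac45M_Q$. Put $\kappa=\frac{5}{2\sqrt3}$, so that $\kappa M_0<\pi$, and define
\[ G(m)=\cos^{2/5}\bigl(\kappa(m-\tfrac12M_0)\bigr),\qquad g=G\Bigl(\int_x^bu^2\Bigr),\qquad z=\frac ug. \]
Then $0<G(0)\le g\le1$. If $\phi(x)\ge0$ is smooth and bounded on $\overline\Omega$ together with its derivatives, and $\phi'>0$, then
\begin{equation}\label{eq:monotone}
\frac{d}{dt}\int\phi gu^2\le-2\int\phi'g^3z_x^2+\int\frac{(\phi'')^2}{\phi'}\,gu^2.
\end{equation}
\end{proposition}

The third describes one step of the collapse. For a function $f$ on $(-L,0)$, where $L\le\infty$, set
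\[ \alpha(f)=\|f-W\|_{X_1}+L^{-1},\qquad \beta(f)=\lb f-W,W\rb. \]

\begin{proposition}\label{step}
There are $\delta_1>0$, $K>1$ and $T_1<\frac13$ with the following property. Let $\Omega=(-L,0)$, and let $u_0\in\cD$ satisfy $\|u_0-W\|+L^{-1}\le\delta_1$. Write $\alpha=\alpha(u_0)$ and $\beta=\beta(u_0)$. Then $u$ exists on $[0,T_1]$, and there
\begin{equation}\label{eq:close}
\|u(t)-S(t)\|^2\le\|u_0-W\|^2+K\alpha^2.
\end{equation}
Moreover there are $t_1\in[\frac14,T_1]$ and $\lambda_1\in[K^{-1},\frac1{10}]$ such that $u_1=D_{\lambda_1}u(t_1)$, regarded as a function on $(-L/\lambda_1,0)$, satisfies
\begin{equation}\label{eq:step}
\alpha(u_1)\le\tfrac12\alpha+K|\beta|,\qquad |\beta(u_1)-\beta|\le K\alpha^2.
\end{equation}
\end{proposition}

\section{Blow--up}\label{blowup}

We prove part (ii) of Theorem \ref{thm:blowup}. By scaling we may take $\lambda_0=1$. The mass bound follows from the triangle inequality. Expanding the square in \eqref{eq:ball} gives
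\begin{equation}\label{eq:start}
\|u_0-W\|^2+L^{-2}\le2\delta\beta(u_0).
\end{equation}
We apply Proposition \ref{step} repeatedly to obtain times $t_n$, scales $\lambda_n$ and functions $u_n=D_{\lambda_n}u(t_n)$. Let $\alpha_n=\alpha(u_n)$ and $\beta_n=\beta(u_n)$. We claim that the process never stops and that
\begin{equation}\label{eq:cone}
\beta_n\ge2K\alpha_n^2.
\end{equation}
For $n=0$ this follows from \eqref{eq:start} if $8K\delta\le1$. Assume that it holds for some $n$. The mass does not increase, so
\begin{equation}\label{eq:budget}
\|u_n-W\|^2+2\beta_n=M(u_n)-M_*\le M(u_0)-M_*\lesssim\delta.
\end{equation}
Both terms on the left are nonnegative. Hence $\|u_n-W\|^2$, $\beta_n$ and $\alpha_n^2$ are $O(\delta)$, and Proposition \ref{step} applies to $u_n$. By \eqref{eq:step} and \eqref{eq:cone} we have $\beta_{n+1}\ge\frac12\beta_n$, and for small $\delta$,
\[ 2K\alpha_{n+1}^2\le2K\bigl(\tfrac13\alpha_n^2+4K^2\beta_n^2\bigr)\le\tfrac13\beta_n+8K^3\beta_n^2\le\tfrac12\beta_n. \]
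This proves the claim.

By construction,
\[ \tfrac14\lambda_n^3\le t_{n+1}-t_n\le T_1\lambda_n^3,\qquad K^{-1}\lambda_n\le\lambda_{n+1}\le\tfrac1{10}\lambda_n. \]
So $t_n$ increases to a finite limit $T$, and $T-t\approx\lambda_n^3$ on $[t_n,t_{n+1})$. On this interval put $\lambda(t)^3=\lambda_n^3-3(t-t_n)\approx\lambda_n^3$. Then \eqref{eq:close} and \eqref{eq:budget} give $\|u(t)-W_{\lambda(t)}\|^2\lesssim\delta$. In particular $\int_{-\lambda(t)}^0u^2\gtrsim1$. Since $u(t,0)=0$, Poincar\'e's inequality gives $\|u_x(t)\|\gtrsim\lambda(t)^{-1}$. Thus $T$ is the maximal time of existence. \qed

\section{Global Theory}\label{global}

We prove Theorem \ref{thm:global}. Constants in this section may depend on $M_0=M(u_0)$. Recall that $g\approx1$, and note that $z$ vanishes at finite endpoints.

\smallskip\noindent\textbf{Global existence.}
On $\R^+$ this follows from \eqref{eq:energy}, \eqref{eq:GN} and Lemma \ref{local}. Let $b=0$, and suppose that the maximal time $T$ is finite. Put $N_R(t)=\int e^{x/R}gu^2$, which is nondecreasing in $R$. By \eqref{eq:monotone},
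\begin{equation}\label{eq:NR}
\frac{d}{dt}N_R\le-\frac2R\int e^{x/R}g^3z_x^2+\frac{N_R}{R^3}.
\end{equation}
So $N_R(T)=\lim_{t\to T}N_R(t)$ exists. Let $m_0=\inf_{R>0}N_R(T)$. By Proposition \ref{wall} we must have $m_0>0$.

Take a small $\rho>0$ and let $T-\rho^3\le t<T$. From \eqref{eq:NR} we get $N_\rho(t)\ge m_0/e$. Hence $\int_{-B_0\rho}^0u^2\ge m_0/3$ for some $B_0$ independent of $\rho$ and $t$. Poincar\'e's inequality then gives $\int_{-B_0\rho}^0z_x^2\ge c\rho^{-2}$. Integrating \eqref{eq:NR} with $R=B\rho$ and $B\ge B_0$, we obtain
\[ N_{B\rho}(T-\rho^3)\ge m_0+c_1B^{-1}-M_0B^{-3}, \]
where $c_1>0$ is independent of $B$ and $\rho$. Fix $B$ so large that the right side equals $m_0+c_2$ with $c_2>0$. For any fixed $R$ we have $N_R\ge N_{B\rho}$ once $\rho$ is small. So $N_R(T)\ge m_0+c_2$ for all $R$, contrary to the definition of $m_0$.

\smallskip\noindent\textbf{Decay on an interval.}
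Take $\phi=2+x/L\in[1,2]$ in \eqref{eq:monotone}. The last term vanishes, and Poincar\'e's inequality gives $\frac{d}{dt}\int\phi gu^2\le-cL^{-3}\int\phi gu^2$.

\smallskip\noindent\textbf{Decay on $\R^+$.}
Suppose that $M(u(t))\ge m_0>0$ for all $t$. Take $\phi=1-e^{-x/(B\rho)}$. For $0\le t\le\rho^3$, \eqref{eq:monotone} gives
\[ \int\phi gu^2(t)+\frac{2}{B\rho}\int_0^t\!\!\int e^{-x/(B\rho)}g^3z_x^2\le o(1)+M_0B^{-3}, \]
where $o(1)\to0$ as $\rho\to\infty$ with $B$ fixed. The first term, with a large $B=B_0$, shows that $\int_0^{B_0\rho}u^2\ge m_0/2$ for these times when $\rho$ is large. Hence $\int_0^{B_0\rho}z_x^2\ge c\rho^{-2}$. The second term now gives $c_1B^{-1}\le M_0B^{-3}$ for all $B\ge B_0$, which is impossible.

\smallskip\noindent\textbf{Sharpness.}
Let $p$ be one positive arch of a solution of $4p''+\frac53p^9=0$. By scaling, its length can be any $L$. By \eqref{eq:square}, $u=p^2$ is a stationary solution of \eqref{eq:main}. Since $12(p')^2=(\max p)^{10}-p^{10}$, its mass is
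\[ 2\sqrt{12}\int_0^1\frac{s^4\,ds}{\sqrt{1-s^{10}}}=\frac{2\sqrt3\,\pi}{5}=\tfrac45M_Q. \]
This completes the proof. \qed

\section{Proofs}\label{proofs}

We begin with the bounds on $W$ that the spectral argument needs.

\begin{lemma}\label{bounds}
Let $\tau=r^3$ and $h=r^2H$. Then
\begin{equation}\label{eq:lower}
h\ge4-\frac\tau2,\qquad h\ge\frac{r^2}{\sqrt{r+2}},
\end{equation}
and
\begin{equation}\label{eq:upper}
\tfrac34(h-4)^2\le\tfrac34\tau+r^2Y\qquad\text{wherever }h>4.
\end{equation}
\end{lemma}

\begin{proof}
Let $n=-\frac12rw$. The first identity in \eqref{eq:system} becomes
\begin{equation}\label{eq:hn}
r^2Y=3(h+\tau-4n^2).
\end{equation}
As $r\to0$ we have $n\to1$, and so $h\to4$. By \eqref{eq:riccati}, $rn_r\le n-n^2+\frac\tau4$. Thus $(r(n-1))_r\le\frac14r^3$, and
\begin{equation}\label{eq:n}
n\le1+\frac{\tau}{16}.
\end{equation}
Next, $rh_r=2h(1-n)-\tau$ by \eqref{eq:system}, so $dh/d\tau\ge-(h+8)/24$. Hence $h+8\ge12e^{-\tau/24}\ge12-\frac\tau2$. This is the first bound in \eqref{eq:lower}.

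For the second, \eqref{eq:system} gives $H_r\le H\sqrt{r+H}-1$. The function $B=(r+2)^{-1/2}$ satisfies the reverse inequality, because
\[ B^2(r+B)=1-2B^2+B^3\le\bigl(1-\tfrac12B^3\bigr)^2=(1+B_r)^2. \]
If $B-H$ were positive somewhere, it would increase in $r$ from that point on. This is impossible, since $B-H\le B\to0$.

We prove \eqref{eq:upper} separately on the two sides of the maximum of $W$. Fix $y$. For $0<s<1$, let $y_s$ be the point on the same side with $W(y_s)=sW(y)$.

\smallskip\noindent\underline{\textbf{Case 1: $w(y)\ge0$.}}
Since $w$ is decreasing, $wH\le1$. Since $(r+H)'=-wH\le0$ on this side and $\frac13Y\le r+H$, we have $w(y_s)^2\ge(r+H)(1-s^4)$. Therefore
\[ H=\int_0^1\frac{ds}{w(y_s)}\le\frac{\pi}{2\sqrt r}, \]
and in particular $rH^2\le4$. It follows that
\[ h^2=\tau rH^2\le\tau\bigl(w^2+\tfrac13Y\bigr)H^2\le\tau+\tfrac43r^2Y, \]
which implies \eqref{eq:upper}.

\smallskip\noindent\underline{\textbf{Case 2: $w(y)<0$.}}
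Now $y_s>y$, and $\int_y^{y_s}W\ge(y_s-y)W(y_s)$. So $(r+H)(y_s)\ge r+H/s$, and hence $w(y_s)^2\ge H(1-s^5)/s$. Consequently
\[ \sqrt h=\sqrt H\int_0^1\frac{ds}{s|w(y_s)|}\le\int_0^1\frac{ds}{\sqrt{s(1-s^5)}}\le\int_0^1\Bigl(\frac1{\sqrt s}+\frac{s^4}{\sqrt{1-s^5}}\Bigr)ds=\frac{12}5. \]
Thus $h<8$, and \eqref{eq:upper} is clear for $\tau\ge16$. If $\tau\le16$, then $n>0$ and \eqref{eq:n} give $4n^2\le4+\tau$. By \eqref{eq:hn}, $r^2Y\ge3(h-4)\ge\frac34(h-4)^2$.
\end{proof}

\subsection{Proof of Proposition \ref{spectral}}\label{spectralProof}

\noindent\textbf{Step 1: the transformed equation.}
Define
\[ \vartheta=\frac1{W^2}\int_{-\infty}^yWf,\qquad q=\frac fW=\vartheta'+2w\vartheta,\qquad Z=W\vartheta''. \]
By \eqref{eq:profile} and \eqref{eq:riccati},
\begin{align*}
W\bigl(f'''+(5Yf)'+\Lambda f\bigr)&=\bigl(Wf''-W'f'+(W''+5W^5+yW)f\bigr)'\\
&=\bigl(W^2(q''+wq'+\tfrac{10}3Yq)\bigr)'.
\end{align*}
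Also $W\Lambda W=(\frac12yW^2)'$. Multiply the equation for $f$ by $W$ and integrate from $-\infty$. Using \eqref{eq:riccati} and its derivative, we find
\begin{equation}\label{eq:theta}
\vartheta'''+3w\vartheta''+2r\vartheta'+(\mu-1)\vartheta=\tfrac c2y.
\end{equation}
So $\zeta=\vartheta''$ solves $\zeta'''+3(w\zeta)''+2r\zeta'+(\mu-5)\zeta=0$. For $Z=W\zeta$ this reads
\[ Z'''+(3w'-3w^2+2r)(Z'-wZ)+(2w''-3ww'-w^3+\mu-5)Z=0. \]
By \eqref{eq:system} it simplifies to
\begin{equation}\label{eq:Z}
Z'''-PZ'+\bigl(\mu-\tfrac12Y'-6H'\bigr)Z=0,\qquad P=r+Y+\tfrac92H.
\end{equation}

Since $\lb f,W\rb=0$ and $f=O(y^2)$, the integral defining $\vartheta$ is $O(y^5)$ at the origin. Thus $\vartheta$ is smooth there and $\vartheta(0)=0$. As $w\sim2/y$, equation \eqref{eq:theta} forces first $\vartheta''(0)=0$ and then $7\vartheta'''(0)=0$. So $Z$ is smooth and vanishes to fourth order at $0$.

At $-\infty$, the hypothesis on $f$ and interior estimates for its ODE show that $f$ and its derivatives are $O(e^{\nu r})$ for every $\nu>0$. The same holds for $W\vartheta$, because $w\to+\infty$. The function $w$ and its derivatives grow at most polynomially, by \eqref{eq:system} and $wH\le1$. Hence $Z$ and its derivatives are also $O(e^{\nu r})$ for every $\nu>0$.

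\smallskip\noindent\textbf{Step 2: a pointwise inequality.}
With $\tau$ and $h$ as in Lemma \ref{bounds}, set
\[ A=r^{-5},\qquad \sigma=\min\Bigl\{\frac\tau{10},1\Bigr\},\qquad \omega=-\frac1r\Bigl(2-\sigma+\frac h2\Bigr)<0, \]
and
\[ F=A'''+3(A'\omega)'+3A'\omega^2-A'P+A\bigl(1+\tfrac{15}2H'\bigr). \]
We claim that $F\le-\frac15A$ almost everywhere. The terms containing $H'$ cancel, and
\begin{align*}
\tfrac15r^8F&=42-21(2-\sigma)-3r\sigma_r+3\bigl(2-\sigma+\tfrac h2\bigr)^2-12h-\tfrac45\tau-r^2Y\\
&=3d^2-3\sigma-3r\sigma_r-\tfrac45\tau-r^2Y,\qquad\text{where } d=2+\sigma-\tfrac h2.
\end{align*}
Call this quantity $\Gamma$. We must show that $\Gamma\le-\tau/25$.

If $h>4$, then $d^2\le\sigma+\frac14(h-4)^2$, and \eqref{eq:upper} gives $\Gamma\le-\tau/20$. If $h\le4$, then $d\ge0$, and we use \eqref{eq:lower}.
\begin{itemize}
\item For $\tau\le5$ we have $d\le\frac7{20}\tau$. So $\Gamma\le\frac{147}{400}\tau^2-2\tau\le-\frac{13}{80}\tau$.
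\item For $5\le\tau<10$ we have $r\ge1.7$ and $h\ge\frac32$. So $\Gamma\le3(\frac54+\frac\tau{10})^2-2\tau$. This convex function is below $-\tau/25$ at $\tau=5$ and at $\tau=10$.
\item For $\tau>10$ we have $r\ge2.15$ and $h\ge\frac94$. So $\Gamma\le3(\frac{15}8)^2-3-\frac45\tau\le-\tau/25$.
\end{itemize}
The claim follows.

\smallskip\noindent\textbf{Step 3: the virial identity.}
Fix a smooth, positive, nondecreasing function $\chi_1$ which equals $e^y$ for $y\le-2$ and $1$ for $y\ge-1$. Put $\chi(y)=\chi_1(y/R)$. Multiply \eqref{eq:Z} by $2A\chi\overline Z$, take real parts and integrate. By Step 1 there are no boundary terms, and
\[ \int3(A\chi)'|Z'|^2+\Bigl[2(\Re\mu)A\chi-(A\chi)'''+(A\chi)'P-A\chi\bigl(1+\tfrac{15}2H'\bigr)\Bigr]|Z|^2=0. \]
From $|Z'-\omega Z|^2\ge0$ and $\chi'\omega\le0$ we get
\[ \int A'\chi|Z'|^2\ge-\int\chi\bigl[(A'\omega)'+A'\omega^2\bigr]|Z|^2. \]
The terms $3A\chi'|Z'|^2$ and $A\chi'P|Z|^2$ are nonnegative, and $|(A\chi)'''-A'''\chi|\le CR^{-3}A\chi$. By Step 2,
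\[ \bigl(2\Re\mu+\tfrac15-CR^{-3}\bigr)\int A\chi|Z|^2\le0. \]
Taking $R$ large gives $Z=0$. Since $\vartheta(0)=0$, it follows that $\vartheta$ is a multiple of $y$. So $f$ is a multiple of $W(1+2yw)=2\Lambda W$. \qed

\subsection{Proof of Proposition \ref{wall}}

We may assume that $(-R,0)\subset\Omega$. Let $0\le\chi\le1$ be smooth, supported in $(-R,0]$, and equal to $1$ near $0$. Put
\[ \phi(x)=\int_{-R}^x2\chi^2|x'|^{-3}dx',\qquad I=\int\phi u^2,\qquad q=\frac{\chi u}{x^2}. \]
By Taylor's formula, $q\in H^1$, $q(0)=\frac12u_{xx}(0)$, and $xq_x\to0$ as $x\to0$. By \eqref{eq:square}, $j=O(|x|^{5/2})$. Hence $I$ is locally Lipschitz in time and $\frac{dI}{dt}=\int\phi'j$. For $v=x^2q$ we have
\[ 2|x|^{-3}(2vv_{xx}-v_x^2)=-2(q^2)_x-4(xqq_x)_x-6|x|q_x^2. \]
The errors made in replacing $\chi^2j[u]$ by $j[\chi u]$ are supported away from $0$ and are $O(u^2+|uu_x|+u^6)$. Since the mass is bounded, we obtain
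\[ \frac{dI}{dt}\le-\tfrac12u_{xx}(t,0)^2-6\int|x|q_x^2+\tfrac{10}3\int|x|^9q^6+C\|u\|_{H^1}^2. \]
Now
\[ |x|^{5/2}q(x)^2\le2\int_{-\infty}^x|x'|^{5/2}|qq_x|\,dx'\le2\|\chi u\|\Bigl(\int|x|q_x^2\Bigr)^{1/2}, \]
so $\int|x|^9q^6\le4\|\chi u\|^4\int|x|q_x^2$. For $t$ near $T$ we have $\|\chi u\|^2\le\frac12$, and this term is absorbed. The first term cancels the energy supplied in \eqref{eq:energy}. By \eqref{eq:GN},
\[ \frac{d}{dt}(E+I)\le C(1+E). \]
As $I\ge0$, the energy stays bounded. So does the $H^1$ norm, and Lemma \ref{local} applies. \qed

\subsection{Proof of Proposition \ref{monotone}}

The function $m=\int_x^bu^2$ takes values in $[0,M_0]$, which gives the bounds on $g$. By \eqref{eq:flux}, $m_t=j$ and $m_x=-u^2$. Therefore
\begin{equation}\label{eq:gflux}
(gu^2)_t+(gj)_x=0.
\end{equation}
The equation $(G^{5/2})''=-\frac{25}{12}G^{5/2}$ is equivalent to $2G''+3(G')^2/G=-\frac53G$. Since $gz_x=u_x+G'u^3/g$, we have
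\begin{align*}
(2g^3zz_x)_x&=2guu_{xx}+2gu_x^2+6G'u^3u_x-2G''u^6,\\
3g^3z_x^2&=3gu_x^2+6G'u^3u_x+3(G')^2u^6/g.
\end{align*}
Subtracting gives
\[ gj=(2g^3zz_x)_x-3g^3z_x^2. \]
Multiply \eqref{eq:gflux} by $\phi$ and integrate. The boundary term at $a$ is nonpositive, so
\[ \frac{d}{dt}\int\phi gu^2\le-3\int\phi'g^3z_x^2-2\int\phi''g^3zz_x. \]
The Cauchy--Schwarz inequality gives \eqref{eq:monotone}. \qed

\subsection{Proof of Proposition \ref{step}}

With $K_0,\gamma$ from Lemma \ref{decay}, fix $J\ge3$ so that $K_0e^{-\gamma J}\le\frac1{10}$. Define $T_1$ by $(1-3T_1)^{1/3}=e^{-J-1}$. Constants below may depend on $J$. Let $\eps=u-S$ on $\R^-$. In $\Omega$ it solves
\[ \eps_t+\eps_{xxx}+(5S^4\eps+N)_x=0,\qquad N=(S+\eps)^5-S^5-5S^4\eps, \]
and $|N|\lesssim\eps^2+\eps^6$.

\smallskip\noindent\textbf{Step 1: weighted bounds.}
Let $\chi$ be a translate of a fixed smooth nondecreasing function, equal to $0$ for $x\le1-L$ and to $1$ for $x\ge2-L$. Take $\chi=1$ if $L=\infty$. The weight $\phi=\chi e^x$ satisfies $\phi\le\phi'$ and $|\phi'''|\lesssim e^x$. It also satisfies $(\phi'')^2\lesssim e^x\phi'$, because $\chi+\chi'$ is nonnegative with bounded second derivative. Integration by parts gives
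\[ \frac{d}{dt}\int\phi\eps^2+3\int\phi'\eps_x^2\lesssim\|\eps\|_{X_1}^2+\int\phi'\eps^6. \]
As in \cite{Me},
\[ \int\phi'\eps^6\le\|\eps\|^2\,\bigl\|\sqrt{\phi'}\,\eps^2\bigr\|_{L^\infty}^2\lesssim\|\eps\|^4\Bigl(\int\phi'\eps_x^2+\|\eps\|_{X_1}^2\Bigr). \]
Also $\|\eps\|_{X_1}^2\le\int\phi\eps^2+e^{2-L}\|\eps\|^2$ and $e^{-L}\lesssim\alpha^2$. So, for as long as $\|\eps\|$ stays below a small constant and $t\le T_1$, Gr\"onwall's inequality gives
\begin{equation}\label{eq:weighted}
\|\eps(t)\|_{X_1}^2+\int_0^t\!\!\int\phi'(\eps_x^2+\eps^6)\lesssim\alpha^2.
\end{equation}

Let $\psi$ be one of the solutions in Lemma \ref{adjoint}, or let $\psi=S$, which solves the same equation and obeys the same bounds. Then
\[ \frac{d}{dt}\int\chi\psi\eps=\int(\chi\psi)_xN+O(e^{-L}),\qquad |(\chi\psi)_x|\lesssim\phi'. \]
By \eqref{eq:weighted},
\begin{equation}\label{eq:pairing}
|\lb\eps(t),\psi(t)\rb-\lb\eps(0),\psi(0)\rb|\le C_\psi\alpha^2.
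\end{equation}
Since $\|\eps\|^2=M(u)-M_*-2\lb\eps,S\rb$ and the mass does not increase, the case $\psi=S$ gives \eqref{eq:close}. For small $\delta_1$ this improves the smallness assumed of $\|\eps\|$. By continuity, the estimates hold for all $t\le T_1$ in the lifespan. They imply that the mass in a small fixed neighborhood of $0$ is at most $\frac14$. As $M(u_0)<M_Q$, Proposition \ref{wall} shows that $u$ exists on $[0,T_1]$.

\smallskip\noindent\textbf{Step 2: comparison with the linear flow.}
Let $\ell$ solve \eqref{eq:lin} with $\ell(0)=\eps(0)$. By Lemma \ref{adjoint} and \eqref{eq:pairing},
\[ \sup_{t\le T_1}|\lb\eps(t)-\ell(t),\varphi\rb|\le C_\varphi\alpha^2,\qquad \varphi\in C_c^\infty(\R^-). \]
The space $\{f:f,f'\in X_1\}$ embeds compactly in $X_2$. Hence for each $\eta>0$ there are finitely many $\varphi_i\in C_c^\infty(\R^-)$ with
\[ \|f\|_{X_2}\le\eta\bigl(\|f\|_{X_1}+\|f'\|_{X_1}\bigr)+\sum_i|\lb f,\varphi_i\rb|. \]
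Apply this to $\chi\eps-\ell$, and use \eqref{eq:weighted} and \eqref{eq:linkato}. We get
\[ \|\eps-\ell\|_{L^2([0,T_1];X_2)}\le C\eta\alpha+C_\eta\alpha^2. \]
Choose $\eta$ small and then $\delta_1$ small. There is then a time $t_1$ such that
\begin{equation}\label{eq:goodtime}
\lambda:=(1-3t_1)^{1/3}\in[e^{-J-1},e^{-J}],\qquad \|\eps(t_1)-\ell(t_1)\|_{X_2}\le\tfrac1{10}\alpha.
\end{equation}

\smallskip\noindent\textbf{Step 3: the new scale.}
By Lemma \ref{decay}, \eqref{eq:goodtime} and \eqref{eq:dilation}, there is a real $c=O(\alpha)$ with
\[ \|D_\lambda u(t_1)-W-c\Lambda W\|_{X_{1/2}}\le K_0|\beta|+\tfrac15\alpha. \]
Moreover $\|D_{1+c}W-W-c\Lambda W\|\lesssim c^2$. Put $\lambda_1=\lambda/(1+c)\le\frac1{10}$. Using \eqref{eq:dilation} again,
\[ \alpha(u_1)=\|D_\lambda u(t_1)-D_{1+c}W\|_{X_{1+c}}+\frac{\lambda_1}{L}\le K_0|\beta|+\tfrac3{10}\alpha+C\alpha^2. \]
This gives the first inequality in \eqref{eq:step}. For the second, write
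\[ \beta(u_1)=\lb\eps(t_1),S(t_1)\rb+\lb W,D_{1+c}W-W\rb+\lb D_\lambda\eps(t_1),D_{1+c}W-W\rb. \]
The first term is $\beta+O(\alpha^2)$ by \eqref{eq:pairing}. The second is $O(c^2)$, because $\lb W,\Lambda W\rb=0$. The third is $O(|c|\alpha)$, by \eqref{eq:weighted} and the decay of $W$. Taking $K$ large completes the proof. \qed

\end{document}
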